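\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2.6cm,vmargin=3.1cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathbf Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the universality of outliers]
{A short proof of the universality of outliers in weakly confined Coulomb gases}
\author{Claude}
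\date{Autonomous unpublished manuscript}

\begin{abstract}
A determinantal Coulomb gas attracted by an almost neutralizing background
leaves some of its particles in the regions that carry no charge. Butez,
Garc\'ia-Zelada, Nishry and Wennman proved that these \emph{outliers} converge to
weighted Bergman point processes, which are independent in different regions.

We give a short, self-contained proof. It rests on one inequality: the distance
from a weighted holomorphic function on an uncharged region to the weighted
polynomials is controlled by its norm in a thin strip along the boundary. The
inequality follows from an integration by parts and the fundamental theorem of
calculus. The real-analyticity assumptions of the original theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Coulomb gas}
Let $\mu$ be a probability measure on $\C$ with $\int\log(1+|w|)\dd\mu(w)<\infty$,
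whose potential
\[
U(z)=\int\log|z-w|\dd\mu(w)
\]
is finite and continuous. Fix numbers $\kappa_N$ with $N<\kappa_N\le N+1$. The
\emph{weakly confined Coulomb gas} $\Theta_N$ is the random set
$\{x_1,\dots,x_N\}\subset\C$ whose joint density is proportional to
\[
\prod_{i<j}|x_i-x_j|^2\,\prod_{j}e^{-2\kappa_NU(x_j)}.
\]
For the gas to exist this function must be integrable, which means that the space
of \emph{weighted polynomials}
\[
H_N=\{p\,e^{-\kappa_NU}:\ p\in\C[z],\ \deg p\le N-1\}
\]
lies in $L^2(\C)$. We take this as part of the model; it is automatic when
$U(z)=\log|z|+O(1)$ at infinity. The gas is then determinantal, and its
correlation kernel $\K_N$ is the reproducing kernel of $H_N$ (see
Appendix~\ref{app}).

\subsection{Limits of the outlier processes}
An \emph{uncharged region} is a connected component $\Omega$ of
$\C\setminus\supp\mu$, and its \emph{outliers} form the point process
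$\Phi_N=\Theta_N\cap\Omega$. Convergence \emph{in law} of point processes on
$\Omega$ means convergence in distribution of the sums $\sum_x f(x)$ for all real
$f\in C_c(\Omega)$. For pairs of processes, the sums should converge jointly.

We only ask that there be some charge all along the boundary. Below, $m$ is area
measure and $\sigma_\gamma$ is arc length on a curve $\gamma$.

\begin{defn}[Screened region]\label{def}
An uncharged region $\Omega$ is \emph{screened} if $\partial\Omega$ is a finite
union of disjoint regular $C^2$ Jordan curves, and there is $c>0$ such that each
of these curves $\gamma$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\mu\ge c\,\sigma_\gamma$;
\item[(b)] $\mu\ge c\,m$ on $V\setminus\Omega$, for some neighborhood $V$ of
$\gamma$.
\end{enumerate}
\end{defn}

This covers the \emph{admissible} measures of Butez, Garc\'ia-Zelada, Nishry and
Wennman \cite[Definition~1.1]{BGNW}. Such a measure has support
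$\overline D\cup\Gamma$, where $D$ is a possibly empty domain and
$\partial D\cup\Gamma$ is a finite disjoint union of analytic Jordan curves. It has
an area density on $D$, smooth up to the boundary, and positive and analytic near
$\partial D$. It also has an analytic line density on each curve, either positive
or identically zero. The mass of a small disk of radius $r$ is then $O(r)$, locally
uniformly, so $U$ is continuous. The boundary of an uncharged region consists of
some of the curves. Those with positive line density satisfy (a). The others are
components of $\partial D$ and satisfy (b). Thus \emph{every uncharged region of
an admissible measure is screened}, and the three theorems below contain
Theorems~1.2, 1.4 and~1.5 of \cite{BGNW}.

The statement is simplest when there is no topology.

\begin{thm}[Simply connected regions]\label{thm:simple}
Let $\Omega$ be a screened region which is the interior or the exterior of a Jordan
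curve, and let $\kappa_N=N+1$. Then $\Phi_N$ converges in law to the determinantal
process whose kernel is the Bergman kernel of $\Omega$.
\end{thm}

In general, let $T_1,\dots,T_l$ be the \emph{holes} of $\Omega$, that is, the
bounded components of $\C\setminus\Omega$. They are closed Jordan domains. Put
$q_j=\mu(T_j)$, fix a point $z_j$ in the interior of $T_j$, and set
\[
W_\Q(z)=\prod_{j=1}^l|z-z_j|^{-Q_j},\qquad \Q\in\R^l .
\]
Let $\Pi_{\Omega,\Q}$ be the Bergman point process on $\Omega$ with weight
$W_\Q^2$. Its definition is recalled in Section~\ref{ss:bergman}, and it depends
on $\Q$ only modulo $\Z^l$. The main theorem reads as follows.

\begin{thm}[General regions]\label{thm:main}
Let $\Omega$ be a screened region, bounded or not. Along any subsequence for which
\begin{equation}\label{eq:flux}
e^{2\pi i\kappa_Nq_j}\longrightarrow e^{2\pi iQ_j},\qquad j=1,\dots,l,
\end{equation}
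the outlier process $\Phi_N$ converges in law to $\Pi_{\Omega,\Q}$.
\end{thm}

Different regions decouple in the limit, even when they share a boundary curve.

\begin{thm}[Independence]\label{thm:indep}
Let $\Omega_1\ne\Omega_2$ be screened regions. Along any subsequence for which
\eqref{eq:flux} holds for both, with limits $\Q_1$ and $\Q_2$, the pair
$(\Theta_N\cap\Omega_1,\Theta_N\cap\Omega_2)$ converges in law to a pair of
independent processes $(\Pi_{\Omega_1,\Q_1},\Pi_{\Omega_2,\Q_2})$.
\end{thm}

\subsection{Outline of the approach}
The difficulty is to approximate a weighted holomorphic function on $\Omega$,
extended by zero, by elements of $H_N$. In \cite{BGNW}, following Hedenmalm and
Wennman \cite{HW}, the function is cut off \emph{outside} $\overline\Omega$ and
corrected by H\"ormander's $\db$-estimate, which requires a strictly subharmonic
weight where the cut-off varies. For this, the potential is continued harmonically
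across $\partial\Omega$, and a smoother potential is built by inverse balayage.
Rational functions are shown to be dense in the Bergman space, to provide a basis
that also extends across $\partial\Omega$. The basis is then orthonormalized once
before the correction and once after it.

We cut off \emph{inside} $\Omega$, so nothing has to be continued, and none of
these steps is needed. The weight is harmonic there, and H\"ormander's estimate
gives no information. However, the identity behind that estimate contains a
gradient term that is usually discarded. We keep it (Lemma~\ref{lem:energy}), and
it carries control from the support of $\mu$ a distance $\kappa_N^{-1/2}$ into
$\Omega$ (Lemma~\ref{lem:strip}). The resulting bound, Proposition~\ref{prop:key},
holds for every function in the Bergman space. We apply it to the Bergman kernel
itself.

\subsection{Remarks and related work}
\subsubsection{Earlier results}
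The three theorems are due to Butez, Garc\'ia-Zelada, Nishry and Wennman
\cite{BGNW} for admissible $\mu$. Radial measures had been treated by Butez and
Garc\'ia-Zelada \cite{BG}, and equilibrium measures by Sinclair and Yattselev
\cite{SY}. That weaker regularity should suffice was anticipated in
\cite[\S1.5.3]{BGNW}. The separate theorem of \cite{BGNW} on zeros of random
polynomials is not considered here.

\subsubsection{Sources of the method}
The transformation of the kernel in Section~\ref{ss:gauge}, the use of normal
families, and the idea of deriving independence from the concentration of
$\K_N(\cdot,w)$ on one region are taken from \cite{BGNW}. The duality argument in
Section~\ref{s:approx} is H\"ormander's \cite{Ho}. Lemma~\ref{lem:energy} is a known
form of the diamagnetic inequality. The link between $\db$ and magnetic
Schr\"odinger operators appears in work of Christ \cite{Ch} and Berndtsson
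\cite{Be}, and Christ and Fu \cite[\S\S2.3, 3]{CF} use this inequality together
with Poincar\'e inequalities like Lemma~\ref{lem:strip}. Chen and Xiong
\cite[\S3]{CX} cut off a Bergman kernel near the boundary in combination with
Hardy's inequality. In spectral theory, Hempel and Herbst \cite{HH} showed that a
strong magnetic field acts as a Dirichlet wall, and Herbst and Nakamura \cite{HN}
found quasi-periodic behavior analogous to \eqref{eq:flux}. What we add is the
combination of these tools in Proposition~\ref{prop:key}, and the short proof that
results from it. All the lemmas are proved below.

\subsection{Notation}
The norm $\|\cdot\|$ and the inner product $\langle\cdot,\cdot\rangle$ are those of
$L^2(\C,m)$, and functions in $L^2(\Omega)$ are extended by zero. We write
$\partial,\db$ for the Wirtinger derivatives and $d(z)=\dist(z,\supp\mu)$. On
$\Omega$, this is the distance to $\partial\Omega$. The boundary strip of width
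$\eps$ is
\[
S(\eps)=\{z\in\Omega:\ d(z)<\eps\}.
\]
Constants $C$ do not depend on $N$ and may change from line to line. From now on,
$\Omega$ is a screened region.

\section{Preliminaries on Bergman spaces and potentials}

\subsection{Bergman spaces}\label{ss:bergman}
For a positive function $W$ on $\Omega$ with $\log W$ harmonic, let
\[
A(W)=\{fW:\ f\text{ holomorphic on }\Omega\}\cap L^2(\Omega).
\]
If $F\in A(W)$, then $|F|$ is locally the modulus of a holomorphic function. The
sub-mean value inequality gives
\begin{equation}\label{eq:mean}
|F(z)|\le\frac{\|F\|_{L^2(\Omega)}}{\sqrt\pi\,d(z)},\qquad z\in\Omega .
\end{equation}
Hence $A(W)$ is a Hilbert space with a reproducing kernel. For $W=W_\Q$ we denote
this kernel by $\B_\Q$. It is the weighted Bergman kernel of \cite{BGNW}, and
$\Pi_{\Omega,\Q}$ is by definition the determinantal process with kernel $\B_\Q$.
Adding $1$ to $Q_j$ multiplies the space $A(W_\Q)$ by the unimodular function
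$(z-z_j)/|z-z_j|$, which does not change the process.

Elements of $H_N$ restrict to elements of $A(e^{-\kappa_NU})$. Since
$\K_N(w,w)=\|\K_N(\cdot,w)\|^2$, the bound \eqref{eq:mean} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:bound}
\|\K_N(\cdot,w)\|\le\frac1{\sqrt\pi\,d(w)},\qquad
|\K_N(z,w)|\le\frac1{\pi\,d(z)d(w)},\qquad z,w\notin\supp\mu .
\end{equation}

Growth at infinity is controlled by Parseval's identity on circles. If
$f(z)=\sum_{n\in\Z}a_nz^n$ for $|z|>R$, then
\begin{equation}\label{eq:laurent}
\int_{|z|>R}|f|^2|z|^{-2s}\dd m<\infty
\quad\Longrightarrow\quad a_n=0\ \text{ for all } n\ge s-1 .
\end{equation}
As $U(z)\le\log(1+|z|)+C$ and $\kappa_N-1\le N$, it follows that
\begin{equation}\label{eq:entire}
H_N=\{f e^{-\kappa_NU}:\ f\text{ entire}\}\cap L^2(\C).
\end{equation}

\subsection{The potential}
We have $\Delta U=2\pi\mu$. Like any continuous subharmonic function, $U$ has its
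gradient in $L^2_{\rm loc}$. Indeed, on a given disk we may add a constant so that
the mollifications $U_\delta$ are nonnegative. Then
$2|\nabla U_\delta|^2\le\Delta(U_\delta^2)$, and integrating against a fixed cut-off
function bounds $\nabla U_\delta$ in $L^2_{\rm loc}$. Consequently, as
$\delta\to0$,
\begin{equation}\label{eq:moll}
U_\delta\to U\ \text{ locally uniformly},\qquad
\nabla U_\delta\to\nabla U\ \text{ in }L^2_{\rm loc}.
\end{equation}

\subsection{A change of phase}\label{ss:gauge}
\begin{lem}\label{lem:h}
There is a holomorphic function $h$ on $\Omega$ with
$U=\Re h+\sum_jq_j\log|z-z_j|$.
\end{lem}

\begin{proof}
On $\Omega$, the function
\[
2\partial\Big(U-\sum_jq_j\log|z-z_j|\Big)
=\int\frac{\dd\mu(w)}{z-w}-\sum_j\frac{q_j}{z-z_j}
\]
is holomorphic. Its integral over any closed curve in $\Omega$ vanishes, because
the winding number of the curve is constant on each hole and zero on the rest of
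$\C\setminus\Omega$. Take for $h$ a primitive with the appropriate constant.
\end{proof}

Suppose that \eqref{eq:flux} holds; all limits in $N$ are then taken along that
subsequence. Write $\kappa_Nq_j=n_{j,N}+Q_{j,N}$ with $n_{j,N}\in\Z$ and
$Q_{j,N}\to Q_j$, and let $W_N=\prod_j|z-z_j|^{-Q_{j,N}}$. By Lemma~\ref{lem:h},
\[
e^{-\kappa_NU}=|g_N|\,W_N\ \text{ on }\Omega,\qquad\text{where}\quad
g_N=e^{-\kappa_Nh}\prod_j(z-z_j)^{-n_{j,N}}
\]
is holomorphic and zero-free. Put $\theta_N=g_N/|g_N|$ on $\Omega$ and $\theta_N=1$
elsewhere. Multiplication by $\theta_N$ is unitary on $L^2(\C)$, and it maps
$A(e^{-\kappa_NU})$ onto $A(W_N)$. The space $\widehat H_N=\theta_NH_N$ has the
reproducing kernel
\[
\widehat\K_N(z,w)=\theta_N(z)\,\K_N(z,w)\,\overline{\theta_N(w)},
\]
which defines the same point process as $\K_N$. Elements of $\widehat H_N$ restrict
to elements of $A(W_N)$, and $W_N\to W_\Q$ locally uniformly on $\Omega$.

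\section{Approximation by weighted polynomials}\label{s:approx}

This section contains the estimate on which everything else rests.

\begin{prop}[Approximation]\label{prop:key}
There is a constant $C$ such that, for all large $N$ and every
$F\in A(e^{-\kappa_NU})$,
\[
\dist_{L^2(\C)}(F,H_N)\le C\,\|F\|_{L^2(S_N)},\qquad
S_N=S(\kappa_N^{-1/2}).
\]
\end{prop}

We write $\kappa=\kappa_N$ and $\phi=\kappa U$, and define
\[
Lu=\partial u-u\,\partial\phi,\qquad u\in C_c^\infty(\C).
\]
By \eqref{eq:moll}, $Lu\in L^2(\C)$. The proof of the proposition uses two
elementary inequalities.

\begin{lem}[Energy inequality]\label{lem:energy}
For every $u\in C_c^\infty(\C)$,
\[
\int\big|\nabla|u|\big|^2\dd m+2\pi\kappa\int|u|^2\dd\mu\le4\|Lu\|^2 .
\]
\end{lem}

\begin{proof}
Put $Mu=\db u+u\,\db\phi$. Since $\phi$ is real, expanding gives
\[
|Lu|^2-|Mu|^2=|\partial u|^2-|\db u|^2-\tfrac12\nabla\phi\cdot\nabla|u|^2,
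\qquad
\partial|u|^2=\bar u\,Lu+u\,\overline{Mu}.
\]
Integrate the first identity. As $\|\partial u\|=\|\db u\|$ and
$\Delta\phi=2\pi\kappa\mu$, we get
\[
\|Lu\|^2-\|Mu\|^2=\pi\kappa\int|u|^2\dd\mu .
\]
The second identity gives $\big|\nabla|u|\big|\le|Lu|+|Mu|$ where $u\neq0$, and the
Lipschitz function $|u|$ has zero gradient almost everywhere on $\{u=0\}$. Therefore
\[
\int\big|\nabla|u|\big|^2\dd m\le2\|Lu\|^2+2\|Mu\|^2
=4\|Lu\|^2-2\pi\kappa\int|u|^2\dd\mu .\qedhere
\]
\end{proof}

\begin{lem}[Strip inequality]\label{lem:strip}
There are $C,\eps_0>0$ such that, for $0<\eps<\eps_0$ and every real Lipschitz
function $v$ on $\C$ with compact support,
\[
\int_{S(\eps)}v^2\dd m\le C\eps^2\int|\nabla v|^2\dd m+C\int v^2\dd\mu .
\]
\end{lem}

\begin{proof}
We treat each of the finitely many boundary curves $\gamma$ separately. Use normal
coordinates $(s,t)\mapsto\gamma(s)+t\,\mathbf n(s)$, where $s$ is arc length and
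$\mathbf n$ is the unit normal pointing into $\Omega$. For $|t|<\eps_0$, with
$\eps_0<1$ small, this is a $C^1$ change of variables with Jacobian between
$\frac12$ and $2$. The part of $S(\eps)$ along $\gamma$ is $\{0<t<\eps\}$, and the
points with $t\le0$ lie outside $\Omega$.

Let $-\eps<\tau\le0<t<\eps$. By the fundamental theorem of calculus and the
Cauchy--Schwarz inequality, for almost every $s$,
\[
v(s,t)^2\le2\,v(s,\tau)^2+4\eps\int_{-\eps}^{\eps}|\nabla v|^2(s,r)\dd r .
\]
Integrating in $s$ and $t$, we obtain
\[
\int_{\{0<t<\eps\}}v^2\dd m\le
4\eps\int v(s,\tau)^2\dd s+16\,\eps^2\int|\nabla v|^2\dd m .
\]
In case (a) of Definition~\ref{def}, take $\tau=0$. In case (b), average over
$\tau\in(-\eps,0)$. Either way, the first term on the right is at most
$8c^{-1}\int v^2\dd\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\eps=\kappa^{-1/2}$, with $N$ so large that $\eps<\eps_0$. The two lemmas,
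with $v=|u|$, give
\begin{equation}\label{eq:control}
\eps^{-1}\|u\|_{L^2(S_N)}\le C\|Lu\|,\qquad u\in C_c^\infty(\C).
\end{equation}

Suppose that $G\in L^2(\C)$ is orthogonal to every $Lu$. Let
$\eta\in C_c^\infty(\C)$ and $\phi_\delta=\kappa U_\delta$. By \eqref{eq:moll},
\[
L(e^{\phi_\delta}\eta)
=e^{\phi_\delta}\big(\partial\eta+\eta\,\partial(\phi_\delta-\phi)\big)
\longrightarrow e^\phi\,\partial\eta\quad\text{in }L^2(\C),
\]
so that $\int Ge^\phi\,\db\bar\eta\dd m=0$. By Weyl's lemma $Ge^\phi$ is entire,
and $G\in H_N$ by \eqref{eq:entire}. Thus $H_N$ contains the orthogonal complement
of the range of $L$, and hence, for every $G\in L^2(\C)$,
\begin{equation}\label{eq:dual}
\dist(G,H_N)\le\sup\big\{|\langle G,Lu\rangle|:\ u\in C_c^\infty(\C),\
\|Lu\|\le1\big\}.
\end{equation}

Now let $F=fe^{-\phi}\in A(e^{-\phi})$. Define
$\chi=\min\{1,(2d/\eps-1)_+\}$ on $\Omega$ and $\chi=0$ elsewhere. This Lipschitz
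function vanishes near $\C\setminus\Omega$, equals $1$ on $\Omega\setminus S_N$,
and satisfies $|\db\chi|\le1/\eps$. On $\Omega$ the function $\phi$ is smooth and
$Lu=e^\phi\partial(e^{-\phi}u)$. Since $f$ is holomorphic, integration by parts gives
\[
\langle\chi F,Lu\rangle=\int_\Omega\chi f\,\db(e^{-\phi}\bar u)\dd m
=-\int_{S_N}F\,\bar u\,\db\chi\dd m .
\]
By \eqref{eq:control}, this is at most $C\|F\|_{L^2(S_N)}\|Lu\|$ in modulus. So
$\dist(\chi F,H_N)\le C\|F\|_{L^2(S_N)}$ by \eqref{eq:dual}. Finally,
$\|F-\chi F\|\le\|F\|_{L^2(S_N)}$.
\end{proof}

\section{Proofs of the main results}

\subsection{Convergence of the kernels}
\begin{prop}\label{prop:kernel}
Assume \eqref{eq:flux}. For every $w\in\Omega$,
\[
\widehat\K_N(\cdot,w)\longrightarrow\B_\Q(\cdot,w)\quad\text{in }L^2(\C).
\]
Moreover, $\widehat\K_N\to\B_\Q$ locally uniformly on $\Omega\times\Omega$.
\end{prop}

\begin{proof}
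Write $W=W_\Q$, $k_N=\widehat\K_N(\cdot,w)$ and $b=\B_\Q(\cdot,w)$. The norms
$\|k_N\|$ are bounded by \eqref{eq:bound}. By the reproducing property,
\[
\|k_N-b\|^2=k_N(w)-2\Re\langle b,k_N\rangle+b(w),
\]
where $b(w)=\|b\|^2$ is real. We show that $\langle b,k_N\rangle$ and $k_N(w)$ both
tend to $b(w)$.

\smallskip
\emph{Step 1: adjusting the weight.} We claim that $b_N=bW_N/W$ tends to $b$ in
$L^2$; in particular, $b_N\in A(W_N)$ for large $N$. If $\Omega$ is bounded, then
$W_N/W\to1$ uniformly. Otherwise $\Omega$ contains a neighborhood of infinity, where
$W\sim|z|^{-s}$ with $s=\sum_jQ_j$. The largest integer smaller than $s-1$ has the
form $s-1-2\alpha$ with $\alpha>0$, so \eqref{eq:laurent} applied to $b/W$ gives
$|b(z)|=O(|z|^{-1-2\alpha})$. For large $N$ we have $W_N/W\le C(1+|z|)^\alpha$ on
$\Omega$, and the claim follows by dominated convergence.

\smallskip
\emph{Step 2: the limit of $\langle b,k_N\rangle$.} Let $p_N$ be the orthogonal
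projection of $b_N$ onto $\widehat H_N$. Proposition~\ref{prop:key}, applied to
$\overline{\theta_N}\,b_N$, gives
\[
\|b_N-p_N\|\le C\|b_N\|_{L^2(S_N)}
\le C\|b_N-b\|+C\|b\|_{L^2(S_N)}\longrightarrow0,
\]
because the strips $S_N$ decrease to the empty set. The restriction of $b_N-p_N$ to
$\Omega$ lies in $A(W_N)$, so $b_N(w)-p_N(w)\to0$ by \eqref{eq:mean}. Hence
\[
\langle b,k_N\rangle=\langle p_N,k_N\rangle+o(1)=p_N(w)+o(1)\longrightarrow b(w).
\]

\smallskip
\emph{Step 3: the limit of $k_N(w)$.} The functions $k_N/W_N$ are holomorphic on
$\Omega$ and locally uniformly bounded by \eqref{eq:bound}. By Montel's theorem,
every subsequence has a further subsequence along which $k_N$ converges locally
uniformly on $\Omega$. The limit $k$ lies in $A(W)$ by Fatou's lemma. Since
$\|k_N\|$ is bounded, the convergence also holds weakly in $L^2(\Omega)$, and Step~2
yields
\[
k(w)=\langle k,b\rangle=\lim\langle k_N,b\rangle=b(w).
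\]
Therefore $k_N(w)\to b(w)$, and so $\|k_N-b\|\to0$.

\smallskip
It follows that every limit $k$ in Step~3 equals $b$, so $\widehat\K_N\to\B_\Q$
pointwise on $\Omega\times\Omega$. The functions
$\widehat\K_N(z,w)/(W_N(z)W_N(w))$ are holomorphic in $(z,\bar w)$ and locally
uniformly bounded. Hence the convergence is locally uniform.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The process $\Phi_N$ is determinantal on $\Omega$ with kernel $\widehat\K_N$. By
Proposition~\ref{prop:kernel} these kernels converge locally uniformly to $\B_\Q$,
and Lemma~\ref{lem:dpp} gives the convergence in law. \qed

\subsection{Proof of Theorem~\ref{thm:simple}}
The interior of a Jordan curve has no holes. The exterior has one hole, of mass
$q_1=1$, so that $\kappa_Nq_1=N+1$ is an integer. In both cases
Theorem~\ref{thm:main} applies to the full sequence, with $W_\Q=1$. \qed

\subsection{Proof of Theorem~\ref{thm:indep}}
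Define $\theta_N$ on each of $\Omega_1$ and $\Omega_2$ as in
Section~\ref{ss:gauge}. By Proposition~\ref{prop:kernel}, $\widehat\K_N$ converges
on $\Omega_j\times\Omega_j$ to the kernel of $\Pi_{\Omega_j,\Q_j}$. For
$w\in\Omega_1$, the same proposition shows that the $L^2$ norm of $\K_N(\cdot,w)$
outside $\Omega_1$ tends to zero. So for $z\in\Omega_2$, by \eqref{eq:mean},
\[
|\widehat\K_N(z,w)|=|\widehat\K_N(w,z)|
\le\frac{\|\K_N(\cdot,w)\|_{L^2(\Omega_2)}}{\sqrt\pi\,d(z)}\longrightarrow0 .
\]
Thus, on $\Omega_1\cup\Omega_2$, the kernels converge pointwise to a block diagonal
kernel, and they are locally uniformly bounded by \eqref{eq:bound}. Determinants of
the limit kernel factor over the two blocks. They are therefore the correlation
functions of the union of independent copies of $\Pi_{\Omega_1,\Q_1}$ and
$\Pi_{\Omega_2,\Q_2}$. Apply Lemma~\ref{lem:dpp} to $f=t_1f_1+t_2f_2$, with
$f_j\in C_c(\Omega_j)$ and $t_j\in\R$. The Cram\'er--Wold theorem then gives the
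joint convergence. \qed

\begin{rem}[A bound for finite $N$]
Let $\B^{(N)}$ be the reproducing kernel of $A(e^{-\kappa_NU})$. The orthogonal
projection of $\B^{(N)}(\cdot,w)$ onto $H_N$ is $\K_N(\cdot,w)$. By Pythagoras'
theorem and Proposition~\ref{prop:key}, for all large $N$ and all $w\in\Omega$,
\[
0\le\B^{(N)}(w,w)-\K_N(w,w)\le C\int_{S_N}|\B^{(N)}(z,w)|^2\dd m(z).
\]
No subsequence is needed here. For instance, if $\Omega$ is the unit disk, then
$|\B^{(N)}(z,w)|=\pi^{-1}|1-z\bar w|^{-2}$, and the error is $O(N^{-1/2})$ locally
uniformly in $w$.
\end{rem}

\appendix
\section{Facts on determinantal processes}\label{app}

A point process on an open set $O\subset\C$ is \emph{determinantal} with kernel $K$
if its $n$-point correlation function with respect to $m$ is
$\det[K(x_i,x_j)]_{i,j\le n}$ for every $n$. These determinants do not change if
$K(z,w)$ is replaced by $\theta(z)K(z,w)\overline{\theta(w)}$ with $|\theta|=1$.

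We use two textbook facts; see \cite[Chapter~4]{HKPV}. First, a continuous kernel of
an orthogonal projection in $L^2(O)$ is the kernel of a determinantal process.
Second, if the projection has finite rank, with orthonormal basis
$e_1,\dots,e_N$ of its range, then this process consists of $N$ points with joint
density proportional to $|\det[e_i(x_j)]|^2$. By Vandermonde's formula, the second
fact identifies $\Theta_N$ as the determinantal process with kernel $\K_N$.

\begin{lem}\label{lem:dpp}
Let $X_N$ and $X$ be determinantal processes on $O$ with Hermitian positive
semidefinite kernels $K_N$ and $K$. If the $K_N$ are locally uniformly bounded and
$K_N\to K$ pointwise, then $X_N\to X$ in law.
\end{lem}

\begin{proof}
Let $f\in C_c(O)$ be real, let $t\in\R$, and put $g=e^{itf}-1$. Expanding the product
$\prod_{x\in X_N}(1+g(x))$ gives
\[
\mathbb E\exp\Big(it\sum_{x\in X_N}f(x)\Big)
=1+\sum_{n\ge1}\frac1{n!}\int_{O^n}\det[K_N(x_i,x_j)]
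\prod_{j=1}^ng(x_j)\dd m(x_j),
\]
and likewise for $X$. By Hadamard's inequality, the determinants lie between $0$
and $C^n$ on $(\supp f)^n$. This justifies the expansion, and lets us pass to the
limit by dominated convergence. L\'evy's continuity theorem finishes the proof.
\end{proof}

\end{document}
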